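# Optical Holonomic Quantum Computation with Optimal Suppression of Systematic Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holonomic gates of the Kerr medium model inherit systematic control errors at first order. We construct loops that push these errors to any order $n$ for every one- and two-qubit gate, without knowledge of the errors. If shifts of the optical phase reference are faithful, the elementary holonomies may be wrong in an arbitrary way by any amount below $1/8$ in norm, and $O(n)$ of them suffice. We prove that this growth is optimal among all loops of bounded amplitude. If the phases cannot be trusted either, explicit loops of length $O(n^{5.25})$ still give a universal set below a constant error threshold.

---

A light mode in a Kerr medium, with Hamiltonian proportional to $a^{\dagger2}a^2$, stores a qubit in the degenerate Fock states $|0\rangle$ and $|1\rangle$. Let the Hamiltonian be conjugated by $D(\lambda)S(\mu)$, where $D(\lambda)=\exp(\lambda a^\dagger-\bar\lambda a)$ and $S(\mu)=\exp(\mu a^{\dagger2}-\bar\mu a^2)$. When $\lambda=x+iy$ and $\mu=r_1e^{i\theta_1}$ travel adiabatically around a loop $C$, the qubit undergoes the holonomy $\Gamma(C)$ of a connection $A$ [1,2]. All loops below start at the origin, and global phases are ignored. We write $X,Y,Z$ for the Pauli matrices and $R_x(\theta)=e^{-i\theta X/2}$, and similarly $R_y$ and $R_z$.

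On the $(x,r_1)$ plane with $y=\theta_1=0$ the connection is $A=-iYe^{-2r_1}dx$. On the plane $\lambda=0$ it is $A=\frac i4(\cosh4r_1-1)(2-Z)\,d\theta_1$ [2]. Suitably oriented loops on these planes give

$$
\begin{aligned}
\Gamma(C_I)&=e^{-iY\Sigma_I}, & \Sigma_I&=\int 2e^{-2r_1}\,dx\,dr_1,\\
\Gamma(C_{II})&=e^{-iZ\Sigma_{II}}, & \Sigma_{II}&=\int\sinh4r_1\,dr_1\,d\theta_1,
\end{aligned}\tag{1}
$$

where the integrals run over the enclosed surfaces.

Two modes are coupled through $N(\xi)M(\zeta)$, with $N(\xi)=\exp(\xi a_1^\dagger a_2-\bar\xi a_1a_2^\dagger)$ and $M(\zeta)=\exp(\zeta a_1^\dagger a_2^\dagger-\bar\zeta a_1a_2)$. For real $\zeta=r_2$ and $\xi=r_3$ one has [2,3]

$$
\Gamma(C_{III})=e^{-\frac i2(Y_1X_2-X_1Y_2)\Sigma_{III}},\qquad \Sigma_{III}=\int2\sinh2r_2\,dr_2\,dr_3. \tag{2}
$$

We fix three *elementary loops*, with $\Sigma_I=\pi/4$, $\Sigma_{II}=\pi/8$ and $\Sigma_{III}=\pi/2$, and call their holonomies $h$, $t$ and $g$. Ideally $h=R_y(\pi/2)$, $t=T:=R_z(\pi/4)$ and $hth^{-1}=B:=R_x(\pi/4)$. Conjugation by the ideal value of

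$$
f=h_2\,g\,h_1 \tag{3}
$$

acts in three steps as $Z_1\to X_1\to-Z_1X_2\to Z_1Z_2$.

A systematic error makes the apparatus follow a distorted loop, the same one on every use and in both directions. This happens whenever the true control parameters are a fixed unknown function of the dialled ones. We therefore take the $h$ and $t$ of each mode, and the $g$ of each pair, to be *arbitrary unknown unitaries* on the qubits addressed. They lie within $\delta$ of their ideal values in the distance $d(U,U')=\min_\phi\|U-e^{i\phi}U'\|$. Retracing a loop inverts its holonomy exactly, however distorted it is. Every word in $h^{\pm1},t^{\pm1},g^{\pm1}$ is thus the holonomy of a single longer loop.

A loop can also be *rotated* by shifting the phase reference of each mode:

$$
\lambda_j\to e^{i\phi_j}\lambda_j,\quad \mu_j\to e^{2i\phi_j}\mu_j,\quad \zeta\to e^{i(\phi_1+\phi_2)}\zeta,\quad \xi\to e^{i(\phi_1-\phi_2)}\xi .
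$$

Ideally this conjugates the holonomy by $\bigotimes_jR_z(\phi_j)$. We call the errors *phase covariant* if the same holds for the distorted holonomies. Any distortion that is blind to the choice of phase reference has this property, including nonlinear gains and amplitude dependent phases. It is the usual assumption in the theory of composite pulses.

Ellinas and Pachos [3] displaced the borders of rectangular loops and found Hadamard and control-not gates with errors of first order. Strong squeezing suppresses one of the one-qubit errors, and a two-qubit gate with comparable protection was left open [4]. Kuvshinov and Kuzmin [5] obtained a Hadamard infidelity of fourth order in squeezing errors of zero mean.

Composite pulses go further. A single amplitude error can be cancelled to any order [6], with length linear in the order [7,8]. Amplitude errors on several qubits can be cancelled if two controls share their error or one control is perfect [9]. A general two-qubit error can be cancelled to any order given perfect one-qubit gates [10]. For a general phase covariant one-qubit error, $\pi/2$ sequences are known through fifth order, with quadratically growing length [11]. The last two constructions do without inverses. Here the exact inverse supplied by a holonomy lets us reach linear length for general errors, including all fifteen error parameters of a two-qubit gate.

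We say that a loop gives the gate $G$ with error $\epsilon$ *in the frame* $V=\bigotimes_jV_j$ if $d(\Gamma,VGV^{-1})\le\epsilon$. Some frame must be allowed, since conjugating all elementary holonomies by a small rotation is an admissible error and conjugates every word. A frame shared by all gates cancels between them. Our results are the following.

**(a)** *Let the errors be phase covariant, with $\delta<1/8$. For every one- or two-qubit gate $G$ and every $n\ge1$, a word of $O(n)$ rotated elementary loops, depending only on $G$ and $n$, gives $G$ with error $O((8\delta)^n)$. The implied constants are absolute. Each $V_j$ is a $z$ rotation independent of $G$ and $n$, so it affects neither Fock state preparation nor photon counting.*

**(b)** *Let $C$ be any loop of Euclidean length $L$ in a fixed bounded region of the controls of one or two modes. Let $\tau$ be the normalized trace, $\Delta=1-|\tau(G)|^2>0$ and $0<\delta\le1$. Suppose that for every gain $\kappa\in[1-\delta,1]$ the rescaled loop $\kappa C$ gives $G$ with error $\epsilon$ in some frame. Then*

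$$
\epsilon\ \ge\ \frac\Delta4\left(\frac{\delta}{2e}\right)^{\lceil cL+\ln(2/\Delta)\rceil}, \tag{4}
$$

*where $c$ depends only on the region.*

**(c)** *There are absolute constants $C_0$ and $\delta_0\in(0,1/C_0)$ such that the following holds for all errors with $\delta\le\delta_0$, covariant or not. Fixed words of $O(n^{\log_238})$ elementary loops give the Hadamard, $T$ and control-not gates with error $O((C_0\delta)^n)$. The frames $V_j=1+O(\delta)$ are independent of the gate and of $n$.*

A gain error is phase covariant. For small $\delta$ and $\epsilon\to0$, statements (a) and (b) therefore fix the loop length needed for any nontrivial one- or two-qubit gate as

$$
L=\Theta\!\left(\frac{\log(1/\epsilon)}{\log(1/\delta)}\right).
$$

This is the main result. Concerning (c), iterative correction of imperfect pulses relative to a common frame also appears in the recent preprint [12], of which we have consulted only a part. We claim no priority for that phenomenon and make no comparison of rates. What (c) supplies is explicit words with an explicit exponent.

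We begin the proof of (a) with a known theorem of quantum signal processing ([8], and Theorems 3 and 5 of [13]). Let $F(\theta)=\sum_{|k|\le m}F_ke^{ik\theta}$ have real coefficients and satisfy $|F|\le1$ for all real $\theta$. Then there are phases $\varphi_0,\dots,\varphi_{2m}$ such that, for all $\alpha\in[0,\pi]$,

$$
\Omega=e^{i\varphi_0Z}\prod_{k=1}^{2m}\left(e^{i\alpha X}e^{i\varphi_kZ}\right)
=\mathrm{Re}F(2\alpha)+i\,\mathrm{Im}F(2\alpha)\,X+ipY+iqZ \tag{5}
$$

with some real $p,q$. The operator distance on $SU(2)$ is the Euclidean distance of unit quaternions, so

$$
\|\Omega-e^{i\chi X}\|^2=2-2\,\mathrm{Re}\left[F(2\alpha)e^{-i\chi}\right]. \tag{6}
$$

For the moment we insert exact $z$ rotations freely between loops. They will be removed at the end.

For one qubit, put $Q=bZb^{-1}$ with $b=hTh^{-1}$. This is a Pauli operator along an unknown axis, with some polar angle $\alpha$. For a suitable $z$ rotation $V$, which depends only on $h$, we have $Q=V(Z\cos\alpha+Y\sin\alpha)V^{-1}$. Hence $QZ=Ve^{i\alpha X}V^{-1}$, and (5) can be performed in the frame $V$ with $O(m)$ loops.

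Ideally $\alpha=\pi/4$, and $Q$ is within $4\delta$ of its ideal value. Thus $2\sin(|\alpha-\pi/4|/2)\le4\delta$, which gives $\sin2\alpha>0$ and $|\cos2\alpha|\le8\delta$.

For odd $m$, let $s(v)$ be the expected majority of $m$ independent signs of mean $v$. It is an odd polynomial of degree at most $m$, bounded by one on $[-1,1]$. The Chernoff bound gives $1-s(v)\le2(1-v^2)^{m/2}$ for $v\ge0$. The function

$$
F(\theta)=\cos\chi+i\sin\chi\;s(\sin\theta)
$$

meets the conditions for (5), and (6) yields

$$
\|\Omega-e^{i\chi X}\|\le2(8\delta)^{m/2}. \tag{7}
$$

Taking $m=2n+1$ and using Euler angles gives every one-qubit gate, in particular the Hadamard gate. This step adapts [8], with the retraced loop reducing a general error to one unknown angle and a frame.

For two qubits, consider the Hermitian involutions

$$
P=fZ_1f^{-1},\qquad Q=Z_1Z_2,\qquad \|P-Q\|\le6\delta .
$$

The operator $P$ is unknown, but every $e^{i\varphi P}=fe^{i\varphi Z_1}f^{-1}$ can be performed with an exact angle. The operator $Q$ is known and can be applied exactly, being local. We shall rotate $P$ onto $Q$, which turns $e^{i\chi P}$ into the entangling gate $e^{i\chi Z_1Z_2}$.

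By Jordan's lemma the space splits into orthogonal subspaces of dimension one or two that are invariant under $P$ and $Q$. On the one-dimensional ones $P=Q$, because $\|P-Q\|<2$. On each of the others there is a basis in which

$$
P=Z,\qquad QP=e^{i\alpha X},\qquad 2\sin(\alpha/2)\le6\delta,
$$

with $\alpha\in[0,\pi]$ depending on the subspace. The product $\Omega=e^{i\varphi_0P}\prod_k(QP\,e^{i\varphi_kP})$ acts there as (5). Since $e^{i\alpha X/2}Pe^{-i\alpha X/2}=Q$, we need $F(\theta)\approx e^{i\theta/4}$. Fractional powers of a unitary are a known use of signal processing [13]. Here we take

$$
F(\theta)=\sum_{k=-m}^me^{ik\theta}\prod_{\substack{l=-m\\ l\ne k}}^m\frac{1/4-l}{k-l},\qquad m\ge1. \tag{8}
$$

The bound $|F|\le1$ is the classical stability property of centred Lagrange interpolation [14]. We derive it together with the error estimate.

Interpolation is exact on polynomials of degree $2m$, so $F(\theta)=e^{i\theta/4}+O(\theta^{2m+1})$. Hence $F'-iF/4$ is a trigonometric polynomial of degree $m$ with imaginary coefficients and a zero of order $2m$ at the origin. It must equal $-ic_m\rho$, with $\rho(\theta)=\sin^{2m}(\theta/2)$ and $c_m$ real. Integrating,

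$$
F(\theta)e^{-i\theta/4}=1-ic_m\int_0^\theta\rho(v)e^{-iv/4}\,dv. \tag{9}
$$

Since $F(\pi)$ is real and $\int_0^\pi\rho=\pi4^{-m}\binom{2m}m\ge\pi/(2\sqrt m)$,

$$
0<c_m=\frac{\sin(\pi/4)}{\int_0^\pi\rho(v)\cos\frac{\pi-v}4\,dv}\le\frac{2\sqrt m}\pi .
$$

The function $J=\mathrm{Im}F$ vanishes at $0$ and $\pi$, and between them it satisfies $-J''-J/16=c_m\rho'\ge0$. The Green function of this boundary value problem is $4\sqrt2\,\sin(\theta_</4)\sin((\pi-\theta_>)/4)$, which is nonnegative. So $J\ge0$ on $[0,\pi]$, and there $(|F|^2)'=-2c_m\rho J\le0$. Together with $F(0)=1$ and $F(-\theta)=\overline{F(\theta)}$, this proves $|F|\le1$.

For $0\le\theta\le\pi$, equation (9) also gives $1-\mathrm{Re}[Fe^{-i\theta/4}]\le c_m\rho(\theta)\theta^2/8$. By (6), $\Omega$ is within $\sqrt{c_m}\,\alpha\sin^m\alpha$ of $e^{i\alpha X/2}$ on each two-dimensional subspace. On the one-dimensional subspaces $\Omega$ is a phase and there is nothing to correct. For $\delta<1/8$ we have $\sin\alpha\le6\delta$ and $\alpha\le1.03\cdot6\delta$, so

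$$
\left\|\Omega\,e^{i\chi P}\,\Omega^{-1}-e^{i\chi Z_1Z_2}\right\|\le2m^{1/4}(6\delta)^{m+1}. \tag{10}
$$

After adjacent functions of $P$ are merged, this word contains $8m+2$ two-mode loops. Its target commutes with the frames $V_j$. One such gate with $\chi=\pi/4$ and one-qubit gates make a control-not. By the Cartan decomposition of $SU(4)$, three of them and one-qubit gates make any two-qubit gate.

It remains to remove the inserted $z$ rotations. Move them all to one end of the word. By covariance this replaces each elementary loop by a rotated one and leaves a known $R_z(\phi)$ on each mode. Let $\Xi$ be the word (7) for $\chi=\pi/2$. Then $R_z(\phi/2)\,\Xi\,R_z(-\phi/2)\,\Xi^{-1}$ equals $R_z(\phi)$ up to $O((8\delta)^n)$. The inserted angles in this last word sum to zero, so it consists of rotated loops alone. This proves (a).

We turn to the lower bound (b), which extends to arbitrary loops a type of bound known for pulse sequences [7]. The generators of $D,S,M,N$ lie in the finite-dimensional Lie algebra of operators at most quadratic in the modes. It follows that the components of $A$ are entire functions of the real and imaginary parts of the controls. So $\Gamma(\kappa C)$ extends to an entire function of $\kappa$, and Grönwall's inequality gives $\|\Gamma(\kappa C)^{\pm1}\|\le e^{cL/2}$ for $|\kappa|\le4$. Put

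$$
\psi(\kappa)=\tau\big(\Gamma(\kappa C)\big)\,\tau\big(\Gamma(\kappa C)^{-1}\big)-|\tau(G)|^2 .
$$

This function is real for real $\kappa$ and does not depend on any frame. It has $\psi(0)=\Delta$, while $|\psi|\le2\epsilon$ on $[1-\delta,1]$.

Interpolate $\psi$ at $k+1$ equally spaced points spanning that interval, and evaluate at zero. The absolute values of the Lagrange weights sum to at most

$$
\sum_{l=0}^k\frac{(k/\delta)^k}{l!\,(k-l)!}\le\left(\frac{2e}\delta\right)^k .
$$

Cauchy's estimate on circles of radius $e$ bounds $|\psi^{(k+1)}|/(k+1)!$ on $[0,1]$, and hence the interpolation remainder, by $e^{cL-k-1}$. Therefore

$$
\Delta\le2\epsilon\,(2e/\delta)^k+e^{cL-k-1}.
$$

The choice $k=\lceil cL+\ln(2/\Delta)\rceil$ proves (4). In particular, no finite loop gives a nontrivial gate that is exactly insensitive to gain errors. In this sense the topological behaviour envisaged in [3,4] can be approached exponentially fast but never reached.

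For (c) we give up the exact $z$ rotations. Say that words $t,h,f$ have *precision* $\epsilon$ if, in some product frame, the following conditions hold:

- On each mode, $t$ and $b:=hth^{-1}$ are within $\epsilon$ of $T$ and $B$.
- On each pair, $\|fZ_1f^{-1}-Z_1Z_2\|\le\epsilon$.

The elementary loops and (3) have precision $6\delta$. We give a substitution that improves any sufficiently small precision $\epsilon$ to $O(\epsilon^2)$. It rests on the powers of $W=BT$, viewed as a rotation of three-dimensional space:

$$
2W=\begin{bmatrix}\sqrt2&-\sqrt2&0\\1&1&-\sqrt2\\1&1&\sqrt2\end{bmatrix},\qquad
4W^2=\begin{bmatrix}2-\sqrt2&-2-\sqrt2&2\\1&1-2\sqrt2&-2-\sqrt2\\1+2\sqrt2&1&2-\sqrt2\end{bmatrix},
$$

$$
8W^3=\begin{bmatrix}\sqrt2-2&2-3\sqrt2&2+4\sqrt2\\-1-2\sqrt2&-1-4\sqrt2&2-3\sqrt2\\7&-1-2\sqrt2&\sqrt2-2\end{bmatrix}. \tag{11}
$$

On each mode define

$$
t'=t^{-7}\cdot(bt)^3\,b^8\,(bt)^{-3},\qquad
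h'=t^2b^2t^{-2}\cdot(bt)^{-2}\,t^{-8}\,(bt)^2. \tag{12}
$$

Cancelling an overrotation with a tilted full turn is a standard device [6]. In (12) the imperfect gates themselves produce the tilt.

Being conjugate, $t$ and $b$ have exactly the same rotation angle $\pi/4+\eta$, with $\eta=O(\epsilon)$. Their axes are $e_z+O(\epsilon)$ and $e_x+O(\epsilon)$. Suppose a rotation by $\theta$, near $\pi/4$ or $\pi/2$, about a unit vector $u$ is composed with a rotation by a small $\theta'$ about $u'$. By quaternion multiplication the result has angle $\theta+(u\cdot u')\theta'+O(\theta'^2)$ and axis $u+O(\theta')$.

The two factors of $t'$ rotate by $\pi/4-7\eta$ and by $8\eta$. Their axes have scalar product $(W^3)_{zx}+O(\epsilon)=7/8+O(\epsilon)$. Hence $t'$ has angle $\pi/4+O(\epsilon^2)$, about an axis $u=e_z+O(\epsilon)$.

The two factors of $h'$ rotate by $\pi/2+2\eta$ and by $-8\eta$. Their axes have scalar product $(W^2)_{zy}+O(\epsilon)=1/4+O(\epsilon)$. Hence $h'$ has angle $\vartheta=\pi/2+O(\epsilon^2)$, about an axis $v=e_y+O(\epsilon)$.

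The axis of $b'=h't'h'^{-1}$ is $h'u=e_x+O(\epsilon)$. As in the composite $90^\circ$ pulse of magnetic resonance [15],

$$
u\cdot h'u=\cos\vartheta+(1-\cos\vartheta)(u\cdot v)^2=O(\epsilon^2).
$$

Both rotation angles, and the angle between the two axes, are now correct up to $O(\epsilon^2)$. After the frame of the mode is changed by $O(\epsilon)$, the words $t'$ and $b'$ are therefore within $O(\epsilon^2)$ of $T$ and $B$.

For the two-qubit word we work in the new frames, where any fixed word in $T$ and $B$ is available with error $O(\epsilon^2)$. The involutions $P=fZ_1f^{-1}$ and $Q=Z_1Z_2$ still differ by $O(\epsilon)$. Write $PQ=e^{2K}$ with $K=O(\epsilon)$ anti-Hermitian. From $Q(PQ)Q=(PQ)^{-1}$ we get $QKQ=-K$, and so $P=e^KQe^{-K}$. Thus $K=K_1+K_2$, where $K_1$ lies in the span of $\{X,Y\}\otimes\{1,Z\}$ and $K_2$ in the span of $\{1,Z\}\otimes\{X,Y\}$. The word $PQ$ supplies $2K$, and we need to halve it.

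Let $R=W^3T^2B^{-2}T^{-2}=W^3R_y(-\pi/2)$. By (11) its $xy$ block is

$$
\frac18\begin{bmatrix}2+4\sqrt2&2-3\sqrt2\\2-3\sqrt2&-1-4\sqrt2\end{bmatrix},
$$

which is symmetric with trace $1/8$. The $xy$ block of $R+T^2RT^{-2}$ is then $1/8$ times the identity. With $\mathrm{Ad}\,U$ denoting conjugation by $U$, the map

$$
\Phi_j=(1-\mathrm{Ad}\,Z_j)\left(\mathrm{Ad}\,R_j+\mathrm{Ad}(T_j^2R_jT_j^{-2})\right)
$$

acts on the factor $j$ as $1\to0$, $X\to X/4$ and $Y\to Y/4$, and it sends $Z$ into the span of $X$ and $Y$. Consequently

$$
4(\Phi_1+\Phi_2)K=K+K_0, \tag{13}
$$

where $K_0=O(\epsilon)$ lies in the span of $\{X,Y\}\otimes\{X,Y\}$ and so commutes with $Q$.

Expand $\Phi_1+\Phi_2=\sum_{i=1}^8s_i\,\mathrm{Ad}\,U_i$, with signs $s_i$ and local words $U_i$. Set

$$
w=\prod_{i=1}^8U_i(PQ)^{s_i}U_i^{-1},\qquad f'=w^{-2}f, \tag{14}
$$

with all local gates realized through $t'$ and $b'$. By (13), $w^2=e^{K+K_0}+O(\epsilon^2)$. Hence

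$$
f'Z_1f'^{-1}=e^{-K_0}Qe^{K_0}+O(\epsilon^2)=Q+O(\epsilon^2),
$$

and $t',h',f'$ have precision $O(\epsilon^2)$.

Now iterate (12) and (14). The precisions obey $\epsilon_{k+1}=C_1\epsilon_k^2$ with an absolute constant $C_1$, so $C_1\epsilon_k=(6C_1\delta)^{2^k}$. Step $k$ moves each frame by $O(\epsilon_k)$. For $\delta$ below an absolute threshold the frames converge to limits $V_j=1+O(\delta)$, and using the limit at step $k$ costs only $O(\epsilon_k)$. Each $V_j$ depends on the loops of mode $j$ alone, so it serves for all pairs containing that mode.

Counting letters in (12) and (14) gives

$$
|t'|\le27|t|+14|h|,\qquad |h'|\le22|t|+10|h|,\qquad |f'|\le33|f|+O(|t'|+|h'|).
$$

The matrix of the first two bounds has the positive eigenvector $(14,11)$ with eigenvalue $38$. Since $33<38$, all three lengths are $O(38^k)$ after $k$ steps. The gate $T$ is given by $t$, the Hadamard gate by $t^2b^2t^2$, and the control sign flip by $ft_1^2f^{-1}t_1^{-2}t_2^{-2}$. Hadamard gates on the target turn the last of these into a control-not. Taking $k=\lceil\log_2n\rceil$ proves (c), with $\log_238<5.25$.

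The frame in (c) may tilt the qubit basis away from the Fock basis, but one spare mode repairs this. Apply the corrected control-not from the qubit to a mode prepared in the vacuum, and count the photons in that mode. Up to the gate error, this measurement is diagonal in the tilted basis and reports the correct bit with probability $1-O(\delta^2)$. The majority of $O(\log(1/\epsilon))$ repetitions measures the qubit in that basis with error $\epsilon$, and it also serves to prepare it.

We close with the limits of these results. As in [2,3], the evolution is taken to be adiabatic, and the cost we count is loop length rather than time. Leakage, photon loss and drift are not corrected, and their effect can grow in proportion to the number of loops. The threshold $\delta_0$ has not been evaluated, and we do not know whether linear length is possible without phase covariance. On the other hand, the proofs of (a) and (c) use only products of unitaries, so they apply to any implementation with the same elementary gates, exact reversal and, for (a), faithful phase shifts.
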